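\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\mm}{\mathfrak m}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hr}{\widetilde{H}}
\DeclareMathOperator{\Bic}{Bic}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\lind}{ld}
\DeclareMathOperator{\linp}{lin}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{quest}[thm]{\bf Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{\bf Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

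\title[The limits of Fr\"oberg's theorem]{Linearity defect of edge ideals and the limits of Fr\"oberg's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Theorems of Fr\"oberg and of Nguyen and Vu describe, independently of the base field, the graphs whose edge ideals have linearity defect $0$ and $1$. We show that the linearity defect in general admits no such description, not even an approximate one. There is an absolute constant $\ell_0$ such that, for every prime $p$ and infinitely many $n$, some edge ideal in $n$ variables has linearity defect $n-4$ in characteristic $p$ and at most $\ell_0$ in every other characteristic. No value above $n-4$ can depend on the field. Moreover, for $\ell\ge \ell_0$ and any fixed field, the graphs of linearity defect at most $\ell$ have infinitely many minimal forbidden induced subgraphs besides cycles and anticycles. In characteristic zero they are not even definable in monadic second-order logic. The proof combines a decision tree bound for the regularity with a way of adding edges to a $2$-dimensional complex without creating triangles. We also obtain a formula of Hochster type for the linearity defect of all edge ideals of regularity $3$.
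\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a graph on a finite vertex set $V$, let $k$ be a field, and let $I(G)\subseteq R=k[x_v: v\in V]$ be the edge ideal of $G$. By Fr\"oberg's theorem \cite{Fr}, $I(G)$ has a linear resolution exactly when the complement of $G$ is chordal. In particular the field plays no role in this property. If one tries to continue the theorem by passing to the next value of the regularity, this feature is lost at once: Katzman \cite{K} found an edge ideal of regularity $3$ in characteristic $0$ and $4$ in characteristic $2$.

The linearity defect of Herzog and Iyengar \cite{HIy}, which originates in \cite{EFS}, offers a different continuation. The number $\lind_k I(G)$ is the least $\ell$ such that the $\ell$-th syzygy module of $I(G)$ is componentwise linear, and Fr\"oberg's theorem is the case $\ell=0$. Nguyen and Vu \cite[Theorem 1.1]{NV} proved that $\lind_k I(G)=1$ if and only if $G$ is weakly chordal with induced matching number $2$. So for $\ell\le 1$ the class
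\[
\Gc_\ell(k)=\{G: \lind_k I(G)\le \ell\}
\]
does not depend on $k$, and it is obtained by forbidding certain cycles, certain anticycles and finitely many other graphs as induced subgraphs. They asked whether the value $2$ is again combinatorial \cite[Question 8.4]{NV}. They also computed two edge ideals whose linearity defects in characteristics $0$ and $2$ are $3$ and $7$, respectively $6$ and $11$ \cite[Examples 8.1 and 8.3]{NV}. Disjoint unions of these graphs make the difference large, but only by making both values large. (See \cite{NQT} for recent examples of characteristic dependence among squarefree powers.)

This leaves open the general problem behind \cite{NV}: how much of the linearity defect is combinatorial? Two hopes are compatible with the results above. One is that the field only perturbs the value, so that some graph invariant controls the linearity defect up to a function. The other is that, once the field is fixed, every class $\Gc_\ell(k)$ has a description in the style of Fr\"oberg. We show that both fail. Throughout the paper we put $\ell_0=1342$; what matters is only that this is an absolute constant.

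\begin{thm}[See Theorem \ref{thm_char}]
\label{thm_main1}
Let $p$ be a prime. For infinitely many $n$ there is a graph $G$ on $n$ vertices such that
\[
\lind_k I(G)=n-4 \ \text{ if } \chara k=p, \qquad \lind_k I(G)\le \ell_0 \ \text{ if } \chara k\neq p.
\]
\end{thm}

Thus the linearity defect in characteristic $p$ is not bounded by any function of the linearity defect in another characteristic. The value $n-4$ is best possible. Indeed, Okazaki and Yanagawa \cite{OY} showed that for $n\ge 4$ and any field one has $\lind_k I(G)\le n-3$, with equality only for the anticycle, where the field is irrelevant.

Our second main result concerns a single field. Recall that a class of graphs is \emph{definable in monadic second-order logic} if it is described by one sentence built from the adjacency relation, with quantifiers over vertices and over sets of vertices. Chordality, weak chordality, colorability with a given number of colors, and the exclusion of a given minor or induced subgraph are all of this kind. In particular $\Gc_0(k)$ and $\Gc_1(k)$ are definable.

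\begin{thm}[See Theorems \ref{thm_forbidden} and \ref{thm_mso}]
\label{thm_main2}
Let $\ell\ge \ell_0$.
\begin{enumerate}[\quad \rm(i)]
\item Over every field $k$, the class $\Gc_\ell(k)$ has infinitely many minimal forbidden induced subgraphs which are neither cycles nor anticycles.
\item If $\chara k=0$, then $\Gc_\ell(k)$ is not definable in monadic second-order logic.
\end{enumerate}
\end{thm}

The starting point of the proofs is a positive result. Let $\Bic(G)$ be the simplicial complex generated by the vertex sets of the complete bipartite subgraphs of $G$, and write $G[U]$ for the subgraph induced on $U$.

\begin{thm}[See Theorem \ref{thm_reg3}]
\label{thm_main3}
If $\reg I(G)\le 3$, then
\[
\lind_k I(G)=1+\max\{i: \Hr^i(\Bic(G[U]);k)\neq 0 \text{ for some } \emptyset\neq U\subseteq V\}.
\]
\end{thm}

The right-hand side depends only on which sets of vertices are connected in the complement graph $G^c$. On the other hand, a single $2$-cycle with many vertices in the clique complex of $G^c$ can force the linearity defect to be large. We therefore begin with a long and thin $2$-dimensional complex which carries such a cycle in characteristic $p$ only. Its graph has long induced cycles, which make the linearity defect large over every field. The main step is to repair this by adding edges. We color the vertices by $\Z/3$ and join each vertex to all vertices of the next color that lie far enough ahead. Since the rule is cyclic, no triangle is created and the $2$-cycles do not change. Yet the connectivity of any induced subgraph is now governed by a bounded number of its vertices, and a decision tree argument turns this into a bound for the linearity defect.

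Our method needs some room, and we do not decide the case $\ell=2$ asked about in \cite{NV}. Nor do we determine the least possible value of $\ell_0$.

Here is an outline of the paper. Section \ref{sect_background} fixes notation and expresses the linearity defect through the regularity of certain squarefree modules, using Katth\"an's description \cite{Kt} of the linear part. Theorem \ref{thm_main3} is proved in Section \ref{sect_components}. Section \ref{sect_chain} contains the decision tree bound and the addition of edges. In Section \ref{sect_surfaces} we construct a two-parameter family of graphs and compute their linearity defects. Theorems \ref{thm_main1} and \ref{thm_main2} are read off from this family in Section \ref{sect_applications}. We end with some questions in Section \ref{sect_questions}.

\section{Background}
\label{sect_background}

Our reference for monomial ideals and Hochster's formula is \cite{MS}.

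\subsection{Linearity defect and regularity}
Let $V$ be a non-empty finite set, $R=k[x_v:v\in V]$, and $\mm$ the graded maximal ideal. Let $M$ be a finitely generated graded $R$-module with minimal free resolution $F$. Deleting all entries of degree at least $2$ from the matrices of $F$ gives a complex $\linp F$, the \emph{linear part} of $F$. One sets
\[
\lind_k M=\sup\{i: H_i(\linp F)\neq 0\}, \qquad \reg M=\sup\{j-i:\Tor_i^R(k,M)_j\neq 0\},
\]
with the conventions $\lind_k 0=0$ and $\reg 0=-\infty$. The subscript in $\lind_k$ records the base field. For an exact sequence $0\to M'\to M\to M''\to 0$ we use freely the inequalities
\begin{align*}
\reg M&\le \max\{\reg M',\reg M''\},\\
\reg M'&\le \max\{\reg M,\reg M''+1\},\\
\reg M''&\le \max\{\reg M,\reg M'-1\}.
\end{align*}

We give $R$ its $\N^V$-grading and identify a subset of $V$ with its indicator vector. A finitely generated $\N^V$-graded module $M$ is \emph{squarefree} if multiplication by $x_v$ is bijective on $M_a$ whenever $v\in\supp a$. The modules $\Tor_q^R(k,M)$ are then concentrated in squarefree degrees \cite{Y}.

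\subsection{Graphs and their edge ideals}
Graphs are finite and simple. If $G$ is a graph on $V$, then $I(G)\subseteq R$ is generated by the products $x_ux_v$ with $uv$ an edge. An \emph{anticycle} is the complement of a cycle. We write $\Gamma=G^c$ for the complement of $G$, and $\Delta$ for the complex of cliques of $\Gamma$, so that $I(G)$ is the Stanley--Reisner ideal of $\Delta$. The subcomplex induced on $W\subseteq V$ is denoted by $\Delta_W$. Homology has coefficients in $k$. By Hochster's formula,
\begin{equation}
\label{eq_hochster}
\reg I(G)\le 3 \iff \Hr_j(\Delta_W)=0 \text{ for all $j\ge 2$ and all $W\subseteq V$}.
\end{equation}

\subsection{The linear part for edge ideals}
For $j\ge -1$ let $C_j$ be the free $R$-module with a basis element $e_\sigma$ of degree $\sigma$ for each $j$-dimensional face $\sigma$ of $\Delta$. With the differential $e_\sigma\mapsto \sum_{v\in\sigma}\pm x_ve_{\sigma\setminus v}$ we get a complex $C$, whose component of degree $a$ is the augmented chain complex of $\Delta_{\supp a}$. Put
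\[
M_j=H_j(C), \qquad P=P(\Gamma)=\Coker(C_1\to C_0).
\]
These modules are squarefree. We have $(M_j)_W=\Hr_j(\Delta_W)$, while $P_W$ has a basis consisting of the connected components of $\Gamma[W]$. The variables act by the maps induced by inclusions. Note that $\reg P\ge 1$, since $P$ is non-zero and generated in degree $1$. The $M_j$ are, up to indexing, the Koszul modules of $\Delta$ studied in \cite{AFRSS}.

The next lemma is a reformulation of a theorem of Katth\"an; compare also the formula in terms of Alexander duality used in \cite{OY}.

\begin{lem}
\label{lem_formula}
For every graph $G$ there is an equality
\[
\lind_k I(G)=\max\big(\{0,\ \reg P-2\}\cup\{\reg M_j-j-2: j\ge 1\}\big).
\]
\end{lem}
\begin{proof}
If $G$ has no edges, then $P=\mm$ and all $M_j$ vanish, so both sides are $0$. Assume that $G$ has an edge, and let $F$ be the minimal free resolution of $I(G)$. By \cite[Theorem 1.1]{Kt}, the complex $\linp F$ has the terms
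\[
(\linp F)_i=\bigoplus_{\emptyset\neq W\subseteq V}\Hr^{|W|-i-2}(\Delta_W)\otimes_k R(-W),
\]
and its differential sends $\omega\otimes 1$, for a class $\omega$ on $\Delta_W$, to $\sum_{u\in W}\pm\,\omega|_{W\setminus u}\otimes x_u$ with the Koszul signs.

Fix a degree $a$ with support $U$. The component of $\linp F$ of degree $a$ is the direct sum, over $j\ge 0$, of the complexes $\bigoplus_{W\subseteq U}\Hr^j(\Delta_W)$. The $j$-th summand is dual to the component of degree $U$ of the Koszul complex of $M_j$, in which $(M_j)_W$ has homological degree $|U|-|W|$. Hence
\[
H_i(\linp F)_a\cong\bigoplus_{j\ge 0}\big(\Tor^R_{|U|-i-j-2}(k,M_j)_U\big)^*,
\]
and therefore $\lind_k I(G)=\max_{j\ge 0}(\reg M_j-j-2)$.

Finally, $M_0$ has a generator of degree $2$, and there is an exact sequence $0\to M_0\to P\to \mm\to 0$ with $\reg\mm=1$. Thus $\reg M_0=\max\{2,\reg P\}$.
\end{proof}

\begin{cor}
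\label{cor_join}
Let $G$ be obtained from the disjoint union of two graphs $G_1,G_2$ by adding all edges between them. Then $\lind_k I(G)=\max\{\lind_k I(G_1),\lind_k I(G_2)\}$.
\end{cor}
\begin{proof}
Here $\Gamma$ is the disjoint union of $G_1^c$ and $G_2^c$. So $P$, and each $M_j$ with $j\ge 1$, is the direct sum of the extensions to $R$ of the corresponding modules for $G_1$ and $G_2$. Apply Lemma \ref{lem_formula}.
\end{proof}

\section{Linearity defect and connected components}
\label{sect_components}

We first compute the Betti numbers of $P$.

\begin{defn}
The complex $\Bic(G)$ consists of the empty set and of all subsets of the sets $A\cup B$, where $A,B\subseteq V$ are non-empty and disjoint and every vertex of $A$ is adjacent in $G$ to every vertex of $B$.
\end{defn}

\begin{lem}
\label{lem_bic}
For $\emptyset\neq U\subseteq V$ and all $q$, we have
\[
\Tor_q^R(k,P)_U\cong \Hr^{|U|-q-2}(\Bic(G[U])).
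\]
\end{lem}
\begin{proof}
The component of degree $U$ of the Koszul complex of $P$ has a basis of pairs $(W,T)$, where $W\subseteq U$ and $T$ is a component of $\Gamma[W]$. Such a pair has homological degree $|U|-|W|$ and boundary $\sum_{u\in U\setminus W}\pm(W\cup u,T_u)$, where $T_u$ is the component containing $T$.

For a non-empty set $T\subseteq U$ which is connected in $\Gamma$, let $E(T)$ be the set of vertices of $U\setminus T$ with no $\Gamma$-neighbor in $T$. The pairs with second entry $T$ are the $(T\cup E,T)$ with $E\subseteq E(T)$. Call $T$ \emph{dominating} if $E(T)=\emptyset$. The pairs $(T,T)$ with $T$ dominating span a subcomplex $L$. Filter the quotient by the size of $T$. The associated graded complex has one summand for each non-dominating $T$. Its basis is the set of subsets of $E(T)$, and its differential adds one element in all possible ways. This summand is exact because $E(T)\neq\emptyset$. So the homology of $L$ is $\Tor^R(k,P)_U$.

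A subset of $U$ fails to be non-empty, connected and dominating precisely when it is a face of $\Bic(G[U])$. Hence $L$ is the relative cochain complex of the full simplex on $U$ modulo $\Bic(G[U])$, with $T$ in cohomological degree $|T|-1=|U|-q-1$. The assertion follows.
\end{proof}

Let $Z$ be the kernel of $C_1\to C_0$ and let $B$ be the image of $C_2\to C_1$. There are exact sequences
\begin{gather}
0\longrightarrow Z\longrightarrow C_1\longrightarrow C_0\longrightarrow P\longrightarrow 0, \label{eq_seq1}\\
0\longrightarrow B\longrightarrow Z\longrightarrow M_1\longrightarrow 0. \label{eq_seq2}
\end{gather}
Since $C_j$ is free on generators of degree $j+1$, the sequence \eqref{eq_seq1} yields
\begin{equation}
\label{eq_ZP}
\reg Z\le \reg P+2,\qquad \reg P\le\max\{1,\reg Z-2\}.
\end{equation}
We are ready to prove Theorem \ref{thm_main3}.

\begin{thm}
\label{thm_reg3}
Let $G$ be a graph with $\reg I(G)\le 3$. Then
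\begin{align*}
\lind_k I(G)&=\reg P-1\\
&=1+\max\{i: \Hr^i(\Bic(G[U]))\neq 0 \text{ for some } \emptyset\neq U\subseteq V\}.
\end{align*}
\end{thm}
\begin{proof}
By \eqref{eq_hochster}, $M_j=0$ for $j\ge 2$. So $\cdots\to C_3\to C_2$ is a free resolution of $B$, and $\reg B\le 3$. From \eqref{eq_seq2} and \eqref{eq_ZP} we get $\reg M_1\le \reg P+2$, and Lemma \ref{lem_formula} gives $\lind_k I(G)\le \reg P-1$.

Conversely, \eqref{eq_seq2} and Lemma \ref{lem_formula} show that
\[
\reg Z\le\max\{3,\reg M_1\}\le \lind_k I(G)+3.
\]
Hence $\reg P\le \lind_k I(G)+1$ by \eqref{eq_ZP}. The second equality is Lemma \ref{lem_bic}.
\end{proof}

\begin{ex}
Let $G$ be the anticycle of length $n\ge 4$. Then $\Bic(G)$ is the Alexander dual of the $n$-gon, so it has the cohomology of a sphere of dimension $n-4$. Theorem \ref{thm_reg3} recovers the value $\lind_k I(G)=n-3$ from \cite{OY}; see also \cite[Lemma 6.1]{NV}.
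\end{ex}

One additional $2$-cycle can change the answer completely.

\begin{prop}
\label{prop_onecycle}
Assume that $\dim\Delta=2$ and that the space of $2$-cycles of $\Delta$ over $k$ is spanned by one non-zero cycle. Let $U$ be the set of vertices of the triangles occurring in this cycle. Then
\[
|U|-4\le \lind_k I(G)\le\max\{|U|-4,\ \reg P-1\}.
\]
\end{prop}
\begin{proof}
We have $M_j=0$ for $j\ge 3$, and $M_2\cong R(-U)$ has regularity $|U|$. As $B\cong C_2/M_2$, we get $\reg B\le\max\{3,|U|-1\}$. By \eqref{eq_seq2} and \eqref{eq_ZP}, $\reg M_1\le\max\{\reg P+2,|U|-2\}$. Both inequalities now follow from Lemma \ref{lem_formula}.
\end{proof}

\section{Chain partitions}
\label{sect_chain}

\subsection{A bound for the regularity}
In this section $N(v)$ denotes the set of neighbors of $v$ in $\Gamma$.

\begin{defn}
A \emph{chain partition} of $\Gamma$ of size $t$ is a partition of $V$ into linearly ordered, possibly empty sets $V_1,\ldots,V_t$ such that
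\begin{enumerate}[\quad \rm(i)]
\item no $V_i$ contains an edge of $\Gamma$;
\item for all $i\neq j$, the sets $N(v)\cap V_j$ either increase weakly or decrease weakly as $v$ runs through $V_i$ in order.
\end{enumerate}
\end{defn}

A chain partition restricts to one of the same size on every induced subgraph. Partitions of a similar kind occur in structural graph theory; see for example \cite{At}. The proof of the following bound uses a decision tree, in the spirit of Forman's work on evasiveness \cite{Fo}.

\begin{thm}
\label{thm_chain}
If $\Gamma$ has a chain partition of size $t$, then $\reg P(\Gamma)\le 3t-1$ over every field.
\end{thm}
\begin{proof}
Let $Q\subseteq P$ be the submodule spanned in each degree by the components which contain an edge. The quotient is spanned by isolated vertices, so
\[
P/Q\cong\bigoplus_{v\in V}\big(R/(x_u:u\in N(v))\big)(-v).
\]
This module has regularity $1$. It suffices to show that $\reg Q\le 3t-1$.

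\medskip
\noindent
\textsf{Step 1:} We reduce the problem to a search. For disjoint $X,Y\subseteq V$, let $Q(X,Y)$ be the subquotient of $Q$ formed by the components $Q_a$ with $X\subseteq\supp a\subseteq V\setminus Y$. Then $Q=Q(\emptyset,\emptyset)$, and for $v\notin X\cup Y$ there is an exact sequence
\begin{equation}
\label{eq_tree}
0\longrightarrow Q(X\cup v,Y)\longrightarrow Q(X,Y)\longrightarrow Q(X,Y\cup v)\longrightarrow 0.
\end{equation}
Call $(X,Y)$ \emph{settled} if $Q_X\to Q_W$ is bijective for all $X\subseteq W\subseteq V\setminus Y$. In that case $Q(X,Y)$ is a direct sum of copies of $(R/(x_v:v\in Y))(-X)$, so its regularity is at most $|X|$.

Imagine an unknown set $W\subseteq V$, about which we ask questions ``is $v\in W$?''. Let $X$ and $Y$ record the positive and the negative answers. By \eqref{eq_tree}, it is enough to give a strategy which always reaches a settled pair with $|X|\le 3t-1$.

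\medskip
\noindent
\textsf{Step 2:} For each $i$, ask about the vertices of $V_i$ in increasing order until an answer is positive or $V_i$ is exhausted. Then do the same with the remaining vertices of $V_i$ in decreasing order. Let $E$ be the set of vertices found in this way. Then $|E|\le 2t$, and for every $W$ consistent with the answers, $E$ consists of the first and last elements of the non-empty sets $W\cap V_i$. Let $E'$ be the set of non-isolated vertices of $\Gamma[E]$. The graph $\Gamma[E']$ has at most $t$ components.

Let $uv$ be an edge of $\Gamma[W]$, with $u\in V_i$ and $v\in V_j$. By monotonicity there are $u'\in E\cap V_i$ and $v'\in E\cap V_j$ such that
\[
N(u)\cap V_j\subseteq N(u'), \qquad N(v)\cap V_i\subseteq N(v').
\]
The first inclusion shows that $u'\in N(v)$. The second then shows that $u,u'\in N(v')$. Hence $u,v',u',v$ is a walk, and $u',v'\in E'$. Replacing edges by such walks, we see that
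\begin{enumerate}[\quad \rm(a)]
\item the components of $\Gamma[W]$ containing an edge are exactly those that meet $E'$;
\item two vertices of $E'$ in the same component of $\Gamma[W]$ are joined by a walk in $\Gamma[W]$ which has no two consecutive vertices outside $E'$.
\end{enumerate}

\medskip
\noindent
\textsf{Step 3:} As long as some vertex outside $X\cup Y$ has two neighbors in $E'$ lying in different components of $\Gamma[X]$, ask about such a vertex. Each positive answer lowers the number of components of $\Gamma[X]$ that meet $E'$. So there are at most $t-1$ further positive answers, and we stop with $|X|\le 3t-1$.

Let $X\subseteq W\subseteq V\setminus Y$ for the final pair $(X,Y)$. For any $w\in W$, all neighbors of $w$ in $E'$ lie in one component of $\Gamma[X]$. This is clear if $w\in X$, and otherwise it is the reason why we stopped. By (b), two vertices of $E'$ are thus connected in $\Gamma[W]$ if and only if they are connected in $\Gamma[X]$. By (a), applied to $X$ and to $W$, the map $Q_X\to Q_W$ is bijective. So $(X,Y)$ is settled, and the proof is complete.
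\end{proof}

\subsection{Adding edges without adding triangles}
Recall that a simplicial complex is \emph{flag} if it is the clique complex of its graph. The cyclic rule in the next lemma is the one that makes the graphs of Andr\'asfai \cite{An} triangle-free.

\begin{lem}
\label{lem_chords}
Let $K$ be a flag complex on $V$. Let $c\colon V\to\Z/3$ and $h\colon V\to\Z$, called \emph{color} and \emph{height}, be functions such that $c(u)\neq c(v)$ and $|h(u)-h(v)|\le 1$ for every edge $uv$ of $K$. Assume that at most $w_i$ vertices of color $i$ have the same height. Let $\Gamma$ be the graph whose edges are the edges of $K$ and the pairs $uv$ with
\[
c(v)=c(u)+1 \quad\text{and}\quad h(v)\ge h(u)+3.
\]
Then the following statements hold:
\begin{enumerate}[\quad \rm(i)]
\item the cliques of $\Gamma$ with at least three vertices are exactly the triangles of $K$;
\item $\Gamma$ has a chain partition of size $4(w_0+w_1+w_2)$.
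\end{enumerate}
\end{lem}
\begin{proof}
Adjacent vertices of $\Gamma$ have different colors. Orient every edge from color $i$ to color $i+1$. Along an oriented edge the height changes by at least $-1$, and along a new edge by at least $3$.

For (i): a clique has at most three vertices, and every triangle is cyclically oriented. The three changes of height around a triangle add up to $0$, while a new edge would make their sum at least $3-1-1=1$. So all three edges belong to $K$, and hence so does the triangle.

For (ii): fix a color $i$ and a residue modulo $4$. Distribute the vertices of color $i$ whose height has this residue among $w_i$ sets, each containing at most one vertex of any given height. Order each set by height. If $u<u'$ belong to one of these sets, then $h(u')\ge h(u)+4$. A neighbor $v$ of $u'$ of color $i+1$ satisfies $h(v)\ge h(u')-1\ge h(u)+3$, so it is a neighbor of $u$. A neighbor $v$ of $u$ of color $i-1$ satisfies $h(v)\le h(u)+1\le h(u')-3$, so it is a neighbor of $u'$. Thus the neighborhoods decrease in color $i+1$, increase in color $i-1$, and are empty in color $i$.
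\end{proof}

\section{Chains of surfaces}
\label{sect_surfaces}

We shall apply Lemma \ref{lem_chords} to complexes assembled from three triangulated oriented surfaces. A \emph{band} is the annulus obtained from the boundary of an octahedron by removing two opposite faces. The three models are:
\begin{itemize}
\item the disc $\mathsf D$, which is the cone over a $3$-cycle;
\item the annulus $\mathsf A$, which consists of three bands stacked on each other;
\item the sphere with four holes $\mathsf S$, obtained from the boundary of an icosahedron by removing four pairwise disjoint faces and attaching a band along each of the four resulting circles.
\end{itemize}
All boundary circles are $3$-cycles. The numbers of interior vertices, edges and triangles are $(1,3,3)$, $(6,24,18)$ and $(12,54,40)$, respectively. In each model, every interior simplex has an interior vertex, and no interior vertex has neighbors on two different boundary circles. Consequently, gluing boundary circles isomorphically onto disjoint $3$-cycles produces a simplicial complex, even if two circles of one surface go to the same $3$-cycle.

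Let $r,s\ge 2$ and $m=r+s$. Take disjoint oriented $3$-cycles $\gamma_0,\ldots,\gamma_m$ and attach surfaces $S_0,\ldots,S_m$ to them. Here $S_0$ and $S_m$ are copies of $\mathsf D$, the surface $S_r$ is a copy of $\mathsf A$, and all the others are copies of $\mathsf S$. We fix gluing maps for each model once and for all, in such a way that the fundamental chains have the boundaries
\begin{equation}
\label{eq_boundaries}
\begin{aligned}
\partial S_0&=\gamma_0,\qquad \partial S_m=\gamma_m,\qquad \partial S_r=\gamma_{r-1}-\gamma_{r+1},\\
\partial S_j&=\gamma_{j-1}-2\gamma_j+\gamma_{j+1}\qquad (0<j<m,\ j\neq r).
\end{aligned}
\end{equation}
In the last line, two boundary circles of $S_j$ are glued to $\gamma_j$. Let $K_{r,s}$ be the barycentric subdivision of the resulting complex. It is flag and has dimension $2$.

\begin{lem}
\label{lem_cycles}
If $r-s\neq 0$ in $k$, then $K_{r,s}$ has no non-zero $2$-cycle over $k$. If $r-s=0$ in $k$, then the space of $2$-cycles has dimension $1$, and a non-zero $2$-cycle involves at least $r$ vertices.
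\end{lem}
\begin{proof}
Each $S_j$ is a connected oriented surface, so every $2$-cycle has the form $\sum_j a_jS_j$ with $a_j\in k$. Thus the $2$-cycles form the kernel of the square matrix given by \eqref{eq_boundaries}. We compute its cokernel. The relations $\partial S_0,\ldots,\partial S_{m-1}$ say successively that
\[
\gamma_j=j\gamma_1\quad(0\le j\le r),\qquad \gamma_{r+i}=(r-i)\gamma_1\quad (1\le i\le s),
\]
and the last relation $\partial S_m$ says that $(r-s)\gamma_1=0$. So the cokernel, and with it the kernel, has dimension $1$ if $r-s=0$ in $k$, and dimension $0$ otherwise.

Now let $\sum_j a_jS_j$ be a non-zero cycle. For $0\le j\le m-2$, the vanishing of the coefficient of $\gamma_j$ in its boundary expresses $a_{j+1}$ linearly in $a_0,\ldots,a_j$. The coefficient of $\gamma_m$ gives $a_m=-a_{m-1}$. Hence $a_0\neq 0$. The first $r$ of these equations yield $a_j=-ja_0$ for $1\le j\le r$. So at least $r/2$ of the coefficients $a_j$ are non-zero. Each of the corresponding surfaces contributes at least three barycenters of triangles to the cycle, and the assertion follows.
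\end{proof}

The vertices of $K_{r,s}$ are the simplices of the glued complex. Color each of them by its dimension. Give height $j$ to the simplices of $\gamma_j$ and to the interior simplices of $S_j$. Since $S_j$ meets no circle other than $\gamma_{j-1},\gamma_j,\gamma_{j+1}$, the hypotheses of Lemma \ref{lem_chords} hold with
\[
(w_0,w_1,w_2)=(12+3,\ 54+3,\ 40).
\]
Let $\Gamma_{r,s}$ be the graph provided by that lemma, and let $G_{r,s}$ be its complement. Then $\Gamma_{r,s}$ has a chain partition of size $448$, whatever $r$ and $s$ are. Note that $\ell_0=3\cdot 448-2$.

The main result of this section is

\begin{thm}
\label{thm_family}
Let $r,s\ge 2$, let $G=G_{r,s}$, and let $W$ denote a non-empty set of vertices of $G$.
\begin{enumerate}[\quad \rm(i)]
\item If $r-s\neq 0$ in $k$, then $\lind_k I(G[W])\le\ell_0$ for all $W$.
\item If $r-s=0$ in $k$ and $r\ge\ell_0+4$, then there is a set $U$ of at least $r$ vertices, depending only on $r$, $s$ and $\chara k$, such that
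\[
\lind_k I(G[W])=|U|-4 \ \text{ if } U\subseteq W,\qquad \lind_k I(G[W])\le\ell_0 \ \text{ otherwise}.
\]
\end{enumerate}
\end{thm}
\begin{proof}
Let $\Gamma=\Gamma_{r,s}$ and let $\Delta$ be its clique complex. Every $\Gamma[W]$ has a chain partition of size $448$, so Theorem \ref{thm_chain} gives
\begin{equation}
\label{eq_bound}
\reg P(\Gamma[W])-1\le \ell_0.
\end{equation}
By Lemma \ref{lem_chords}(i), $\Delta$ has dimension $2$ and has the same $2$-cycles as $K_{r,s}$.

If $\Delta_W$ has no non-zero $2$-cycle, then neither does any subcomplex. In that case $\reg I(G[W])\le 3$ by \eqref{eq_hochster}, and Theorem \ref{thm_reg3} together with \eqref{eq_bound} shows that $\lind_k I(G[W])\le\ell_0$. In view of Lemma \ref{lem_cycles}, this proves (i).

For (ii), let $U$ be the vertex set of the $2$-cycle from Lemma \ref{lem_cycles}, which is defined over the prime field. If $U\not\subseteq W$, the previous paragraph applies. If $U\subseteq W$, we apply Proposition \ref{prop_onecycle} to $G[W]$. Since $|U|-4\ge r-4\ge\ell_0$, it gives $\lind_k I(G[W])=|U|-4$ by \eqref{eq_bound}.
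\end{proof}

\section{Applications}
\label{sect_applications}

\subsection{Characteristic dependence}
We now obtain Theorem \ref{thm_main1}.

\begin{thm}
\label{thm_char}
Let $p$ be a prime and $N$ an integer. There is a graph $G$ on $n\ge N$ vertices such that $\lind_k I(G)=n-4$ if $\chara k=p$, and $\lind_k I(G)\le\ell_0$ if $\chara k\neq p$.
\end{thm}
\begin{proof}
Choose $s\ge\max\{N,\ell_0+4\}$ and put $r=s+p$. Let $U$ be the set given by Theorem \ref{thm_family}(ii) in characteristic $p$, and let $G=G_{r,s}[U]$. Then $n=|U|\ge N$, and the linearity defect in characteristic $p$ is $n-4$. In any other characteristic $r-s\neq 0$, so Theorem \ref{thm_family}(i) applies.
\end{proof}

\begin{rem}
For these graphs, the multigraded Betti numbers of $I(G)$ are independent of the field in every degree except $U$. Indeed, for $W\subsetneq U$ we have $\Hr_2(\Delta_W)=0$ over all fields, so $\dim_k\Hr_1(\Delta_W)$ is determined by the Euler characteristic and the number of components. The whole jump from at most $\ell_0$ to $n-4$ thus takes place in a single multidegree.
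\end{rem}

The generic value and the exceptional primes can be chosen freely.

\begin{cor}
Let $\ell\ge\ell_0$ and $N$ be integers, and let $\Pi$ be a finite set of primes. There is a graph $G$ with $\lind_k I(G)\ge N$ if $\chara k\in\Pi$, and $\lind_k I(G)=\ell$ if $\chara k\notin\Pi$.
\end{cor}
\begin{proof}
For each $p\in\Pi$, take a graph as in Theorem \ref{thm_char} with at least $N+4$ vertices. Take also the anticycle of length $\ell+3$, whose edge ideal has linearity defect $\ell$ over every field. Join all these graphs as in Corollary \ref{cor_join}.
\end{proof}

\subsection{Forbidden induced subgraphs}
The class $\Gc_\ell(k)$ is closed under taking induced subgraphs \cite[Corollary 3.4]{NV}. So it is determined by its \emph{minimal forbidden induced subgraphs}, namely the graphs outside the class all of whose proper induced subgraphs lie in it.

\begin{thm}
\label{thm_forbidden}
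Let $k$ be any field and $\ell\ge\ell_0$. Then $\Gc_\ell(k)$ has infinitely many minimal forbidden induced subgraphs which are neither cycles nor anticycles.
\end{thm}
\begin{proof}
Let $r\ge\ell+5$, let $U$ be the set given by Theorem \ref{thm_family}(ii) for $G_{r,r}$, and put $n=|U|\ge r$. The edge ideal of $G_{r,r}[U]$ has linearity defect $n-4>\ell$, while all proper induced subgraphs belong to $\Gc_{\ell_0}(k)$. The graph is not a cycle, since its independence number is $3$ and $n\ge 8$. It is not an anticycle, since its linearity defect is not $n-3$. Now let $r$ tend to infinity.
\end{proof}

\subsection{Definability}
We use B\"uchi's theorem \cite{Bu}: a set of finite words is a regular language if and only if it is definable in monadic second-order logic. Here the variables range over positions and sets of positions, and sentences may refer to the order of the positions and to their letters. The translation in the proof below is a simple case of the backwards translation theorem for transductions; see \cite[Chapter 7]{CE}.

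\begin{thm}
\label{thm_mso}
Let $\chara k=0$ and $\ell\ge\ell_0$. Then $\Gc_\ell(k)$ is not definable in monadic second-order logic.
\end{thm}
\begin{proof}
Encode $G_{r,s}$ by the word
\[
\omega_{r,s}=\mathsf D\,\mathsf S^{r-1}\mathsf A\,\mathsf S^{s-1}\mathsf D,
\]
whose letter at position $j$ is the model of $S_j$, for $0\le j\le r+s$. Let $\mathcal T$ be the finite set made up of the simplices of a $3$-cycle and the interior simplices of the three models. The vertices of $G_{r,s}$ are the pairs $(j,\tau)$, where $\tau\in\mathcal T$ belongs to the $3$-cycle or to the model at position $j$. Whether $(j,\tau)$ and $(j',\tau')$ are adjacent depends only on $\tau$, on $\tau'$, and on which of the seven cases
\[
j'-j\le -3,\qquad j'-j=-2,\ -1,\ 0,\ 1,\ 2,\qquad j'-j\ge 3
\]
occurs. A set of vertices is a $\mathcal T$-indexed family of sets of positions. Therefore every monadic second-order sentence $\varphi$ about graphs can be rewritten as a monadic second-order sentence $\varphi^*$ about words, such that $G_{r,s}$ satisfies $\varphi$ if and only if $\omega_{r,s}$ satisfies $\varphi^*$.

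Assume that $\varphi$ defines $\Gc_\ell(k)$. The words $\omega_{r,s}$ with $r\ge\ell+5$ and $s\ge 2$ form a regular language. By B\"uchi's theorem, so do those among them which fail $\varphi^*$. Since $\chara k=0$, Theorem \ref{thm_family} shows that these are exactly the words $\omega_{r,r}$ with $r\ge\ell+5$. This set is not regular by the pumping lemma, a contradiction.
\end{proof}

\section{Open questions}
\label{sect_questions}

We made no effort to lower $\ell_0$. For $\ell\le 1$ the class $\Gc_\ell(k)$ is independent of $k$ by \cite{Fr} and \cite{NV}, so the number in the next question lies between $2$ and $1342$.

\begin{quest}
What is the least $\ell$ such that, for some prime $p$, the linearity defect in characteristic $p$ is unbounded on $\Gc_\ell(\mathbb Q)$?
\end{quest}

Theorem \ref{thm_reg3} puts part of \cite[Question 8.4]{NV} in topological terms. If $\reg I(G)\le 3$, then $\lind_k I(G)\le 2$ holds exactly when none of the complexes $\Bic(G[U])$ has cohomology over $k$ in degrees $2$ and higher.

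Our graphs have independence number $3$, and hence large chromatic number. So they say nothing about the following question.

\begin{quest}
For bipartite graphs, is the linearity defect of the edge ideal in characteristic $p$ bounded by a function of its value in characteristic $0$?
\end{quest}

Finally, the proof of Theorem \ref{thm_mso} does not carry over to characteristic $p$, because the condition $r\equiv s \pmod p$ is recognized by a finite automaton.

\begin{quest}
Is $\Gc_\ell(\mathbb F_p)$ definable in monadic second-order logic for any large value of $\ell$?
\end{quest}

\begin{thebibliography}{99}

\bibitem{An}
B. Andr\'asfai,
\emph{Graphentheoretische Extremalprobleme}.
Acta Math. Acad. Sci. Hungar. {\bf 15} (1964), 413--438.

\bibitem{AFRSS}
M. Aprodu, G. Farkas, C. Raicu, A. Sammartano and A.I. Suciu,
\emph{Higher resonance schemes and Koszul modules of simplicial complexes}.
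J. Algebraic Combin. {\bf 59} (2024), 787--805.

\bibitem{At}
A. Atminas,
\emph{Classes of graphs without star forests and related graphs}.
Discrete Math. {\bf 345} (2022), 113089.

\bibitem{Bu}
J.R. B\"uchi,
\emph{Weak second-order arithmetic and finite automata}.
Z. Math. Logik Grundlagen Math. {\bf 6} (1960), 66--92.

\bibitem{CE}
B. Courcelle and J. Engelfriet,
\emph{Graph structure and monadic second-order logic}.
Encyclopedia of Mathematics and its Applications {\bf 138}, Cambridge University Press (2012).

\bibitem{EFS}
D. Eisenbud, G. Fl{\o}ystad and F.-O. Schreyer,
\emph{Sheaf cohomology and free resolutions over exterior algebras}.
Trans. Amer. Math. Soc. {\bf 355} (2003), 4397--4426.

\bibitem{Fo}
R. Forman,
\emph{Morse theory and evasiveness}.
Combinatorica {\bf 20} (2000), 489--504.

\bibitem{Fr}
R. Fr\"oberg,
\emph{On Stanley-Reisner rings}.
In: \emph{Topics in Algebra}, Banach Center Publ. {\bf 26}, Part 2, PWN, Warsaw (1990), 57--70.

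\bibitem{HIy}
J. Herzog and S.B. Iyengar,
\emph{Koszul modules}.
J. Pure Appl. Algebra {\bf 201} (2005), 154--188.

\bibitem{Kt}
L. Katth\"an,
\emph{Linear maps in minimal free resolutions of Stanley-Reisner rings}.
Mathematics {\bf 7} (2019), 605; arXiv:1702.07765.

\bibitem{K}
M. Katzman,
\emph{Characteristic-independence of Betti numbers of graph ideals}.
J. Combin. Theory Ser. A {\bf 113} (2006), 435--454.

\bibitem{MS}
E. Miller and B. Sturmfels,
\emph{Combinatorial commutative algebra}.
Graduate Texts in Mathematics {\bf 227}, Springer (2005).

\bibitem{NQT}
F. Navarra, A.A. Qureshi and N. Terai,
\emph{On the linearity of squarefree powers of edge ideals}.
Preprint (2026), arXiv:2607.00838.

\bibitem{NV}
H.D. Nguyen and T. Vu,
\emph{Linearity defect of edge ideals and Fr\"oberg's theorem}.
J. Algebraic Combin. {\bf 44} (2016), 165--199. Numbering as in the arXiv version.

\bibitem{OY}
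R. Okazaki and K. Yanagawa,
\emph{Linearity defects of face rings}.
J. Algebra {\bf 314} (2007), 362--382.

\bibitem{Y}
K. Yanagawa,
\emph{Alexander duality for Stanley-Reisner rings and squarefree $\N^n$-graded modules}.
J. Algebra {\bf 225} (2000), 630--645.

\end{thebibliography}
\end{document}
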